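# Incremental medians by move-to-front

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chrobak, Kenyon, Noga and Young proved that the facilities of a metric $k$-median instance can be ordered so that, for every $k$, the first $k$ cost at most $8$ times the optimum. With randomization, the expected ratio is $2e$. We prove this, including the polynomial-time versions, by applying one move-to-front step for each $k$ to an arbitrary list of the facilities. The analysis is a two-case check that later steps do not spoil earlier ones. We also give short proofs of their companion theorem, that $4$ and $e$ are the optimal ratios for online bidding and for size-competitive medians.

## 1. The theorem and its history

Let $\mathcal C$ be a finite set of customers and $\mathcal F$ a set of $n$ facilities in a metric space. For nonempty $F\subseteq\mathcal F$, put
$$d(u,F)=\min_{f\in F}d(u,f),\qquad \operatorname{cost}(F)=\sum_{u\in\mathcal C}d(u,F).$$
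Enlarging $F$ never increases its cost. Let $\mathrm{opt}_k$ be the least cost of $k$ facilities. Given a list of all the facilities, let $F_k$ be the set of its first $k$ entries. These sets are nested, and $|F_k|=k$.

**Theorem 1.** *Let $A_1,\dots,A_n$ be any nonempty sets of facilities with $|A_k|\le k$. From them one can compute in polynomial time:*

- *deterministically, a list with $\operatorname{cost}(F_k)\le 8\operatorname{cost}(A_k)$ for all $k$;*
- *a random list with $\mathbb E\operatorname{cost}(F_k)\le 2e\operatorname{cost}(A_k)$ for all $k$.*

Optimal sets $A_k$ give the competitive ratios $8$ and $2e$. A polynomial-time $c$-approximation for $k$-median gives $8c$ and $2ec$ in polynomial time. This is the main theorem of Chrobak, Kenyon, Noga and Young [1, Theorems 7 and 8] in full. For example, the $(3+\varepsilon)$-approximation of [5] gives $24+\varepsilon$ and $6e+\varepsilon$. As in [1], the randomized algorithm draws one uniform real number.

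### Previous results

Mettu and Plaxton [2] introduced the problem and obtained a ratio of about $30$. Lin, Nagarajan, Rajaraman and Williamson [3] found the ratios $8$ and $2e$ independently of [1], and obtained $16$ and $4e$ in polynomial time. The best deterministic ratio I know of, with unrestricted running time, is $2+4\sqrt2\approx7.66$. It is due to Chrobak and Hurand [4], who also prove a lower bound of $2.01$. I do not reprove their results.

The simplest proofs of Theorem 1 that I know build a chain of sets, one for each scale of cost, in one of two ways.

- **Selected indices [1, 3].** Make the costs of the $A_k$ monotone and select one index per scale. Project each selected solution into the previous set, and fill in the other indices. Then unroll a recurrence and bound its sum by online bidding or a geometric series.
- **Growing budgets ([3], described from memory).** Run through geometrically growing budgets, searching in each round for the smallest affordable projection. This avoids the series. It still needs a starting budget, a stopping rule, a treatment of zero costs, and a translation from rounds back to values of $k$.

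### What is new

The constants are not new, and I keep two tools of the earlier proofs: projection and geometric rounding. The choice of target in (1) below is the one that also drives the growing-budget argument.

The new part, to my knowledge, is the move-to-front algorithm and its analysis, which replace the construction of the chain. The algorithm holds a list at all times, so nesting and exact sizes need no proof. Each $k$ gets a target that depends only on $\operatorname{cost}(A_k)$, and each $k$ is treated by the same step. There is no selection of indices, search over candidate solutions, recurrence or bidding problem. Ties, zero costs and non-monotone costs need no separate argument.

The earlier proofs were already short, and the gain consists in removing these steps. Section 2 is the entire proof.

## 2. Proof of Theorem 1

**Projection lemma** (from [6], implicit in [7]). *Given nonempty $A,B\subseteq\mathcal F$, one can find in polynomial time a nonempty $P\subseteq B$ with $|P|\le|A|$ and*
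$$\operatorname{cost}(P)\le\operatorname{cost}(B)+2\operatorname{cost}(A).$$

*Proof.* For each $a\in A$, choose a customer $v_a$ and a facility $f_a\in B$ minimizing $d(a,v_a)+d(v_a,f_a)$. Let $P=\{f_a:a\in A\}$. If $a$ is the member of $A$ nearest to a customer $u$, then
$$d(u,P)\le d(u,a)+d(a,v_a)+d(v_a,f_a)\le 2d(u,A)+d(u,B),$$
because $u$ was a candidate for $v_a$. Sum over $u$. ∎

We call $P$ the *projection of $A$ into $B$*.

**Targets.** For $x\ge0$, let $\operatorname{up}(x)$ be the least element of $\{0\}\cup\{r^{i+\xi}:i\in\mathbb Z\}$ that is at least $x$. We use two choices of parameters.

- Deterministic: $r=2$ and $\xi=0$. Then $\operatorname{up}(x)\le2x$.
- Randomized: $r=e$ and $\xi$ is uniform in $[0,1)$. For $x>0$, the number $\ln(\operatorname{up}(x)/x)=(\xi-\ln x)\bmod 1$ is uniform in $[0,1)$. Hence $\mathbb E\operatorname{up}(x)=(e-1)x$.

Define
$$t_k=\operatorname{up}\!\left(\frac{2\operatorname{cost}(A_k)}{r-1}\right).\tag{1}$$
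In the first case $rt_k\le8\operatorname{cost}(A_k)$. In the second, $\mathbb E[rt_k]=2e\operatorname{cost}(A_k)$. So it suffices to find a list with $\operatorname{cost}(F_k)\le rt_k$ for every $k$.

> **Algorithm.** Start with any list of the facilities. For $k=n,n-1,\dots,1$: let $B$ be the shortest nonempty prefix of cost at most $t_k$, and move the projection of $A_k$ into $B$ to the front of the list.

The other entries keep their relative order, so a step only permutes the prefix $B$. This prefix exists, because $r\le3$ gives $\operatorname{cost}(\mathcal F)\le\operatorname{cost}(A_k)\le t_k$. Each of the $n$ steps takes polynomial time.

**Analysis.** Just after step $k$, the set $F_k$ contains the projection, so
$$\operatorname{cost}(F_k)\le t_k+2\operatorname{cost}(A_k)\le rt_k .$$
Every later step $j<k$ preserves the bound $\operatorname{cost}(F_k)\le rt_k$:

- If $t_j\le t_k$, then after step $j$ we have $\operatorname{cost}(F_k)\le\operatorname{cost}(F_j)\le rt_j\le rt_k$.
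- If $t_j>t_k$, then the rounding gives $t_j\ge rt_k\ge\operatorname{cost}(F_k)$. So step $j$ permutes a prefix of length at most $k$, and the set $F_k$ does not change.

This proves Theorem 1. ∎

## 3. Relaxed metrics

The same argument gives [1, Theorems 9 and 10]. Suppose only that, for some $\lambda\ge1$,
$$d(u,f)\le\lambda\bigl(d(u,a)+d(a,v)+d(v,f)\bigr)$$
for all customers $u,v$ and facilities $a,f$. The bound in the projection lemma is then multiplied by $\lambda$.

Keep formula (1), but let $\operatorname{up}$ round to the grid $\{0\}\cup\{R^{i+\xi}\}$, where $R=r\lambda$. After step $k$,
$$\operatorname{cost}(F_k)\le\lambda\bigl(t_k+2\operatorname{cost}(A_k)\bigr)\le Rt_k,$$
and the same two cases preserve this bound.

For $r=2$, we have $\operatorname{up}(x)\le2\lambda x$, which gives the ratio $8\lambda^2$. For $r=e$, the inequality $\lambda\ln\lambda\ge\lambda-1$ gives
$$\mathbb E\operatorname{up}(x)=\frac{e\lambda-1}{1+\ln\lambda}\,x\le(e-1)\lambda x,$$
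and hence the ratio $2e\lambda^2$.

## 4. The companion theorem on bidding and size

This section is not needed for Theorem 1. It covers the other principal result of [1].

In *online bidding*, a strategy is a set of bids from a closed universe $U\subseteq[0,\infty)$. Against a threshold $T\in U$, it pays all its bids below $T$ and its least bid that is at least $T$. Call the total $\operatorname{pay}(T)$. A possibly random strategy is *$\beta$-competitive* if $\mathbb E\operatorname{pay}(T)\le\beta T$ for all $T\in U$.

A possibly random chain $G_1\subseteq G_2\subseteq\cdots$ of facility sets is *$\beta$-size-competitive* if, for every $k$, we always have $\operatorname{cost}(G_k)\le\mathrm{opt}_k$, and $\mathbb E|G_k|\le\beta k$.

**Theorem 2** ([1, Theorems 1–4]). *For both problems, the optimal ratio is $4$ for deterministic algorithms and $e$ for randomized ones. The lower bounds hold already for the family of universes $[L]=\{1,\dots,L\}$ and for metric instances. The upper bounds need no metric.*

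The upper bounds below are folklore, and the hard median instance is that of [1] with slightly different distances. The simplification is in the two bidding lower bounds. In [1], the bound $4$ uses a quadratic recurrence and its discriminant. The bound $e$ uses a linear program, its dual and an asymptotically constructed dual solution. Here each is one elementary inequality and a telescoping sum.

### Upper bounds

Bid all points of the grid of Section 2. Then $\operatorname{pay}(T)=\frac r{r-1}\operatorname{up}(T)$. This is at most $4T$ in the deterministic case and has mean $eT$ in the randomized case.

For a general universe $U$, lower each bid to the largest element of $U$ not exceeding it, and drop the bid if there is none. This does not increase the payment against any $T\in U$.

For medians, take $U=[n]$ and fix an optimal $b$-median for each $b$. Let $G_k$ be the union of these over the bids $b$ paid against threshold $k$. The sets $G_k$ are nested and $|G_k|\le\operatorname{pay}(k)$. One of the paid bids is at least $k$, so $\operatorname{cost}(G_k)\le\mathrm{opt}_k$.

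### The lower bound $e$ for bidding

A threshold distribution that turns the expected cost into a sum of ratios of consecutive bids is used for real thresholds by Basiak, Bienkowski, Shin and Tatarczuk [8]. The following version uses the familiar equal-revenue distribution. It works directly on $[L]$, and its identity has no error term.

Let $L\ge2$, and draw $T\in\{2,\dots,L\}$ with $\Pr[T>t]=1/t$ for integers $1\le t<L$. Then
$$\mathbb E\,T=1+\sum_{t=1}^{L-1}\frac1t\le2+\ln L.$$
Fix bids $b_1<\dots<b_m=L$ and put $b_0=1$. Bid $b_j$ is paid exactly when $T>b_{j-1}$. Since $x\ge e\ln x$ for all $x>0$,
$$\mathbb E_T\operatorname{pay}(T)=\sum_{j=1}^m\frac{b_j}{b_{j-1}}\ \ge\ e\sum_{j=1}^m\ln\frac{b_j}{b_{j-1}}=e\ln L .$$
Averaging over a $\beta$-competitive random strategy gives $\beta(2+\ln L)\ge e\ln L$. Letting $L\to\infty$ gives $\beta\ge e$.

### The lower bound $4$ for bidding

Let $b_1<\dots<b_m=L$ be $\beta$-competitive on $[L]$. Put $s_j=b_1+\dots+b_j$, with $s_0=0$. For $1\le j<m$, the threshold $b_j+1$ gives $s_{j+1}\le\beta(b_j+1)$. By the AM–GM inequality,
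$$\frac2{\sqrt\beta}\ \le\ \frac{b_j+1}{s_j}+\frac{s_j}{s_{j+1}}\ =\ 1+\frac1{s_j}+\left(\frac{s_j}{s_{j+1}}-\frac{s_{j-1}}{s_j}\right).$$
Sum over $j$. The brackets telescope to less than $1$. Also $\sum_j1/s_j\le2$, because $s_j\ge j(j+1)/2$. Therefore
$$(m-1)\left(\frac2{\sqrt\beta}-1\right)\le3 .$$
If $\beta<4$, this bounds $m$ in terms of $\beta$ alone. But $b_1\le\beta$ and $b_{j+1}\le2\beta b_j$, so $L\le(2\beta)^m$ is bounded too. Thus no $\beta<4$ works for all $L$.

### From bidding to size

Let the facilities form disjoint blocks $M_1,\dots,M_L$ with $|M_\ell|=\ell$. The customers are the $N=L!$ tuples $u\in M_1\times\dots\times M_L$. Put $\delta=1/(N+1)$ and $d(u,u_\ell)=1+\delta^\ell$. Give all other pairs of distinct points distance $2$. All nonzero distances lie in $[1,2]$, so this is a metric.

Let $k\le L$, and suppose that a set $G$ contains no whole block $M_\ell$ with $\ell\ge k$. Then some customer $u$ has $u_\ell\notin G$ for all $\ell\ge k$, and so $d(u,G)\ge1+\delta^{k-1}$. Hence
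$$\operatorname{cost}(G)\ge N+\delta^{k-1}>N+N\delta^k=\operatorname{cost}(M_k)\ge\mathrm{opt}_k .$$
So in a size-competitive chain, each $G_k$ with $k\le L$ contains a block $M_{g(k)}$ with $g(k)\ge k$.

Bid $b_1=g(1)$, and then $b_{j+1}=g(b_j+1)$ until $L$ is reached. If a bid $b$ is paid against $T$, then $M_b\subseteq G_T$, because the chain is nested. The blocks are disjoint, so $\operatorname{pay}(T)\le|G_T|$.

This holds for every outcome of a random chain. A $\beta$-size-competitive algorithm therefore gives a $\beta$-competitive strategy on every $[L]$, deterministic if the algorithm is. Both lower bounds transfer, which proves Theorem 2. ∎

The remaining results of [1], on logarithmic size approximation, fractional medians and two prescribed values of $k$, are not treated here.

## References

1. M. Chrobak, C. Kenyon, J. Noga, N. E. Young. Incremental medians via online bidding. *Algorithmica* 50(4):455–478, 2008. arXiv:cs/0504103.
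2. R. R. Mettu, C. G. Plaxton. The online median problem. *SIAM J. Comput.* 32(3):816–832, 2003.
3. G. Lin, C. Nagarajan, R. Rajaraman, D. P. Williamson. A general approach for incremental approximation and hierarchical clustering. SODA 2006; *SIAM J. Comput.* 39(8), 2010.
4. M. Chrobak, M. Hurand. Better bounds for incremental medians. *Theoret. Comput. Sci.* 412, 2011.
5. V. Arya, N. Garg, R. Khandekar, A. Meyerson, K. Munagala, V. Pandit. Local search heuristics for $k$-median and facility location problems. *SIAM J. Comput.* 33(3), 2004.
6. M. Chrobak, C. Kenyon, N. E. Young. The reverse greedy algorithm for the metric $k$-median problem. *Inform. Process. Lett.* 97, 2006. arXiv:cs/0504104.
7. K. Jain, V. V. Vazirani. Approximation algorithms for metric facility location and $k$-median problems using the primal-dual schema and Lagrangian relaxation. *J. ACM* 48(2), 2001.
8. M. Basiak, M. Bienkowski, Y. Shin, A. Tatarczuk. Pure tail constraints for online problems. arXiv:2609.35337, 2026.
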